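\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathbin{\triangleleft}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\wdot}{\mathbin{\tilde{\cdot}}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fX}{\mathfrak X}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
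\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Smooth solutions to the Yang--Baxter equation]{Solvability of smooth non-degenerate set-theoretic solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-degenerate set-theoretic solutions to the Yang--Baxter equation given by smooth maps on a manifold. On a connected manifold of dimension~$n$, we show that the structure group of such a solution is solvable, of derived length at most $2n+2$, as soon as its associated rack is solvable. The corresponding statement for finite solutions, a form of Byott's conjecture, is known to be false. In the involutive case we extend three basic theorems from finite sets to all manifolds with finitely many components: the solvability theorem of Etingof--Schedler--Soloviev, Rump's decomposition theorem, and the imprimitivity theorem of Ced\'o--Jespers--Okni\'nski. All three fail for a piecewise linear solution on the line. A connected manifold carrying an indecomposable involutive solution turns out to be covered by a Euclidean space. Finally, with no assumption on the rack, the structure group of a connected real analytic solution is an extension of a Lie group by a solvable group.
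\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{Yang--Baxter equation} (=\emph{YBE}) is a meeting point of knot theory, Hopf algebras, and integrable systems. Drinfel$'$d~\cite{Dr} proposed to solve it in the category of sets, that is, to describe the maps $\sigma\colon X^{\times 2}\to X^{\times 2}$, $(a,b)\mapsto({}^ab,a^b)$, such that
\[
(\sigma\times\Id)(\Id\times\sigma)(\sigma\times\Id)=(\Id\times\sigma)(\sigma\times\Id)(\Id\times\sigma).
\]
A solution is called a \emph{birack} if $\sigma$ and all the maps $a\mapsto a^b$, $b\mapsto{}^ab$ are bijective. Its main algebraic invariant is the \emph{structure group}~$G_X$, generated by~$X$ subject to the relations $ab={}^ab\,a^b$. Every birack also has an \emph{associated rack}~\cite{Sol,LYZ}. Lebed and Vendramin~\cite{LV} showed that this self-distributive structure controls many properties of a solution. In particular it is trivial exactly for involutive solutions, which correspond to Rump's \emph{cycle sets}~\cite{Rump}.

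Three theorems shape the theory of finite involutive biracks:
\begin{itemize}
\item their structure groups are solvable (Etingof--Schedler--Soloviev~\cite{ESS});
\item the square-free ones with more than one element are decomposable (Rump~\cite{Rump});
\item those of composite size have imprimitive permutation groups (Ced\'o--Jespers--Okni\'nski~\cite{CJO}).
\end{itemize}
Byott's conjecture~\cite{By} predicted a generalization of the first theorem: a finite skew brace with solvable additive group should have a solvable multiplicative group. It was recently disproved by Di Matteo, Ferrara, and Trombetti (see the account in~\cite{Da}). Thus a finite birack with a solvable associated rack can have a non-solvable structure group.

The three theorems rely on finiteness, and they fail for infinite sets. Yet the solutions met in geometry and in dynamics, where they are called \emph{Yang--Baxter maps}~\cite{Ve}, live on manifolds. The solvability results in positive dimension known to us concern the case where $X$ is itself a group. Auslander~\cite{Au} proved that simply transitive groups of affine motions are solvable, and Damele and Loi \cite{DL1,DL2} established the analogue of Byott's conjecture for connected Lie, and then locally compact, skew braces. These results do not apply to a general smooth solution, whose translations may generate an infinite-dimensional group (Example~\ref{EX:Torus}).

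Our main result is that \emph{a smooth birack on a connected manifold has a solvable structure group whenever its associated rack is solvable} (Theorem~\ref{T:Main}). No compactness or transitivity is assumed, and the derived length is bounded in terms of the dimension alone. It follows that \emph{every smooth involutive birack with finitely many components has a solvable structure group}. In dimension zero this is the theorem of~\cite{ESS}. As a consequence, involutive Yang--Baxter maps which are everywhere regular and non-degenerate have only triangular Lax matrices, up to a constant factor (Corollary~\ref{C:Lax}). For connected real analytic biracks we can drop the assumption on the rack, and show that the structure group is a Lie group modulo a solvable normal subgroup (Theorem~\ref{T:Analytic}).

We then carry the theorems of Rump and of Ced\'o--Jespers--Okni\'nski over to manifolds, and find a topological obstruction: a connected manifold carrying an indecomposable smooth involutive birack has solvable fundamental group and universal cover~$\R^n$ (Theorem~\ref{T:Indec}). Smoothness is essential, since a single piecewise linear solution on~$\R$ violates all three classical theorems (Example~\ref{EX:PL}).

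The proof starts from the sideways operations of~\cite{LV} and from the bijective cocycle given there by the guitar map. Differentiating them yields a Lie algebra of vector fields indexed by the currents on~$X$. A count of jets shows that the currents supported on a finite set give a Lie algebra with a solvable subalgebra of finite codimension (Section~\ref{S:Tangent}). To exclude a semisimple quotient we prove an infinite-dimensional version of Auslander's theorem (Section~\ref{S:Affine}). Its hypothesis is a completeness property, which we deduce from non-degeneracy by a Fredholm argument (Section~\ref{S:Complete}).

\section{Smooth biracks}\label{S:Smooth}

This section recalls the algebra of biracks, states the main theorem, and gives examples. Following~\cite{LV}, for a birack $(X,\sigma)$ we write $a\mapsto b\wdot a$ for the inverse of $a\mapsto a^b$, and we put $a\cdot b={}^{b\wdot a}b$. Thus
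\begin{equation}\label{E:Sideways}
\sigma(b\wdot a,\,b)=(a\cdot b,\,a).
\end{equation}
The \emph{associated rack} is $X$ with the operation $a\op b=(b\cdot a)^b$. Its translations $R_b\colon a\mapsto a\op b$ generate a group $\Inn(X)$, and we call the rack \emph{solvable} if this group is solvable.

\begin{thm}[\cite{ESS,LYZ,Sol}]\label{T:Brace}
Let $(X,\sigma)$ be a birack with structure group $G=G_X$.
\begin{enumerate}
\item The operations $\cdot$ and $\wdot$ extend to left actions of $G$ on $X$ by automorphisms of $(X,\op)$.
\item The set $G$ has a second group law $+$, with the same unit and not necessarily commutative, for which it is presented by the generators $X$ and the relations $b+a=(a\op b)+b$. Hence both actions induce actions by automorphisms of $(G,+)$, and $R$ extends to a morphism $(G,+)\to\Inn(X)$.
\item For $g,h\in G$ and $a\in X$ one has $g\cdot a=g\wdot R_g(a)$, and
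\begin{equation}\label{E:Brace}
g+h=(g\cdot h)\,g=(h\wdot g)\,h.
\end{equation}
\end{enumerate}
\end{thm}

This is usually phrased as the existence of a bijective cocycle, expressed here by $gh=(h^{-1}\wdot g)+h$; see \cite[Section~6]{LV} for its relation to the guitar map. The formulas involving~$\cdot$ follow, because $(g,a)\mapsto g\wdot R_g(a)$ is then an action which agrees with~$\cdot$ on the generators. Up to conventions, $G$ is a skew brace in the sense of~\cite{GV}.

The \emph{permutation group} $P$ is the image of $G$ in $\operatorname{Sym}(X)^{\times2}$ under the pair of actions $(\cdot,\wdot)$. By~\eqref{E:Brace}, the kernel of $G\to P$ is abelian.

If $\sigma$ is involutive, then the rack is trivial, the law $+$ is commutative, and the two actions coincide. The YBE becomes
\begin{equation}\label{E:Cycle}
(a\cdot b)\cdot(a\cdot c)=(b\cdot a)\cdot(b\cdot c).
\end{equation}
In this way involutive biracks correspond to cycle sets with a bijective squaring map $q(a)=a\cdot a$ \cite{Rump}.

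Our manifolds are Hausdorff, second countable, and without boundary, and smooth means~$C^\infty$. Components may have different dimensions, and $n$ always denotes the largest one.

\begin{defn}
A birack on a manifold $X$ is \emph{smooth} if $\sigma$ and all the maps $a\mapsto a^b$, $b\mapsto{}^ab$ are diffeomorphisms. It is \emph{analytic} if moreover $X$ and $\sigma$ are real analytic. An involutive smooth birack is called a \emph{smooth cycle set}.
\end{defn}

By the implicit function theorem and~\eqref{E:Sideways}, the elements $a^{\pm1}\cdot b$ and $a^{\pm1}\wdot b$ then depend smoothly on $(a,b)$. In a cycle set one has $q({}^ab)=a\cdot q(b)$. So a smooth operation satisfying~\eqref{E:Cycle} defines a smooth cycle set provided that $q$ and all left translations are diffeomorphisms. Note also that the set of components $\pi_0X$ of a smooth birack is a birack.

\begin{thm}\label{T:Main}
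Let $X$ be a smooth birack with solvable associated rack. Then the kernel of $G_X\to G_{\pi_0X}$ is solvable, of derived length at most $2n+1$. In particular:
\begin{enumerate}
\item if $X$ is connected, then $G_X$ is solvable, of derived length at most $2n+2$;
\item the structure group of a smooth cycle set with finitely many components is solvable.
\end{enumerate}
\end{thm}

The proof occupies Sections \ref{S:Tangent}--\ref{S:Groups}.

\begin{cor}\label{C:Lax}
Let $X$ be a connected smooth cycle set, and let $L\colon X\to GL_d(\mathbb C)$ be a continuous Lax matrix, that is, $L(a)L(b)=L({}^ab)L(a^b)$. Then all the matrices $L(a)L(b)^{-1}$ are triangular in a common basis.
\end{cor}

\begin{proof}
They generate a connected solvable group, so the Lie--Kolchin theorem applies.
\end{proof}

\begin{example}
A connected Lie skew brace is a smooth birack. Its associated rack is given by conjugation in the additive group, and its structure group maps onto the multiplicative group. Theorem~\ref{T:Main} thus contains the Lie case of \cite{DL1,DL2}, and, for the additive group~$\R^n$, Auslander's theorem.
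\end{example}

\begin{example}\label{EX:Torus}
Let $f\colon\R/\Z\to\R$ be a smooth even function with no non-zero period. The formula
\[
(a,s)\cdot(b,t)=(b+s,\;t+f(b-a))
\]
defines a smooth cycle set on the torus $(\R/\Z)^2$, a continuous version of finite solutions of Ced\'o and Okni\'nski~\cite{CO}. Its permutation group is transitive. Distinct points have distinct translations, so it is not multipermutation. If $f$ is not a trigonometric polynomial, then the vector fields $f'(b-a)\partial_t$, which are tangent to~$P$, span an infinite-dimensional space.
\end{example}

\begin{example}\label{EX:Local}
The operation $a\cdot b=b(1+a)^{-1}$ on $d\times d$ matrices satisfies~\eqref{E:Cycle} wherever it is defined (cf.~\cite{ES}). It is analytic and non-degenerate near the origin, but its translations generate $GL_d(\R)$. So Theorem~\ref{T:Main} is not a local statement.
\end{example}

\section{The tangent algebra}\label{S:Tangent}

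Fix a smooth birack~$X$. In this section we differentiate Theorem~\ref{T:Brace}.

An \emph{isotopy} is a smooth path $\phi_t$ of diffeomorphisms, or of pairs of diffeomorphisms, with $\phi_0=\Id$. We put $\delta\phi_t=(\partial_t\phi_t)\circ\phi_t^{-1}$ and call $\delta\phi_0$ its \emph{velocity}. Velocities of isotopies in~$P$ belong to the Lie algebra $\fX=\Vect(X)\oplus\Vect(X)$, which we endow with the $C^\infty$ topology. Elements of $\fX$ are written as $\eta=(\eta',\eta'')$, the components corresponding to $\cdot$ and~$\wdot$ respectively.

A \emph{smooth family} in $G$ is a map of the form $t\mapsto x_1(t)^{\pm1}\cdots x_k(t)^{\pm1}$, where $t$ runs over a manifold and the $x_i$ are smooth maps to~$X$. It acts smoothly on $X$ through both actions. In particular, a smooth family $g(t)$, $t\in\R$, with $g(0)=1$ has a velocity in~$\fX$.

\begin{lem}\label{L:Families}
Smooth families are exactly the maps $t\mapsto\pm y_1(t)\pm\dots\pm y_k(t)$ with smooth~$y_i$. They are stable under both group laws, both inversions, and both actions.
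\end{lem}

\begin{proof}
Formula~\eqref{E:Brace} gives $x^{-1}=-(x\wdot x)$. Conversely, given $y\in X$, define $z\in X$ by ${}^yz=y$; it depends smoothly on~$y$. In $G$ one has $yz=y\,y^z$, hence $z\wdot z=y$, and $-y=z^{-1}$. The first assertion follows by induction on~$k$ from $\pm y+h=(\pm(h\wdot y))\,h$, and it implies the second one.
\end{proof}

For a smooth path $x(t)$ in $X$ with $\dot x(0)=v$, let $\xi(v)$ be the velocity of $x(t)-x(0)$. Since $(x,y)\mapsto x-y$ is a smooth family which is trivial on the diagonal, $\xi$ is a smooth $1$-form on $X$ with values in~$\fX$.

By a \emph{current} we mean a continuous linear functional on the space of all smooth $1$-forms on~$X$; it has compact support. Tangent vectors are currents. The Lie algebra $\Vect(X)$ acts on currents by $\langle Va,\omega\rangle=-\langle a,L_V\omega\rangle$, so that
\begin{equation}\label{E:Push}
\partial_t|_{t=0}\,(\phi_t)_*a=-Va
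\end{equation}
for an isotopy with velocity~$V$. Pairing a current $a$ with $\xi$ gives an element $\xi(a)=(\xi'(a),\xi''(a))$ of $\fX$. We consider three spaces
\[
\fv\subseteq\fa\subseteq\fg .
\]
Here $\fv$ is spanned by the $\xi(v)$ for tangent vectors~$v$, the space $\fa$ consists of the $\xi(a)$ for all currents~$a$, and $\fg$ is the closure of~$\fv$. The second inclusion follows from the Hahn--Banach theorem.

\begin{lem}\label{L:Velocity}
Let $g(t)$ and $h(t)$ be smooth families with $g(0)=h(0)=1$.
\begin{enumerate}
\item The velocity of $g+h$ is the sum of the velocities of $g$ and~$h$.
\item There is a finite sum $a$ of tangent vectors such that, for all $k,l\in G$, the family $l\wdot(k\cdot g(t))$ has velocity $\xi(l\wdot(k\cdot a))$. In particular the velocity of $g$ lies in~$\fv$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first point, apply the chain rule to $g(t)+h(s)$. For the second, write $g(t)=\pm y_1(t)\pm\dots\pm y_m(t)$. Then $g(t)=g(t)-g(0)$ is a sum of additive conjugates, by fixed elements, of the families $\pm(y_i(t)-y_i(0))$. Additive conjugation acts on $X$ through~$R$. Hence $g(t)$ is a sum of terms $\pm(x_i(t)-x_i(0))$ with smooth~$x_i$, and $a=\sum\pm\dot x_i(0)$ has the required property.
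\end{proof}

\begin{pro}\label{PR:PostLie}
The space $\fa$ is a Lie subalgebra of~$\fX$, and the formulas
\[
\eta\act\xi(b)=\xi(\eta''b),\qquad \{\eta,\xi(b)\}=\xi((\eta'-\eta'')b)
\]
define bilinear operations on it with the following properties.
\begin{enumerate}
\item The operation $\{\,,\}$ is a Lie bracket, and $\act$ is an action of $(\fa,[\,,])$ by derivations of $(\fa,\{\,,\})$.
\item For all $\eta,\theta\in\fa$,
\begin{equation}\label{E:PostLie}
[\eta,\theta]=\eta\act\theta-\theta\act\eta+\{\eta,\theta\}.
\end{equation}
\item If the associated rack is solvable, then so is $(\fa,\{\,,\})$.
\end{enumerate}
\end{pro}

Such a structure is known as a post-Lie algebra. Relation~\eqref{E:CYBE} below is a form of the classical YBE. Its algebraic solutions on affine varieties, which lead to finite-dimensional Lie algebras, were studied by Etingof--Soloviev~\cite{ES} and Etingof--Gra\~na~\cite{EG}.

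\begin{proof}
Take $g(t)=x(t)-x(0)$ and $h(s)=y(s)-y(0)$, with $\dot x(0)=v$ and $\dot y(0)=w$. Let $V$ and $W$ be the right logarithmic derivatives, in $t$ and in $s$, of the action of $g(t)+h(s)$. The two expressions in~\eqref{E:Brace} give
\[
W|_{s=0}=\xi(g(t)\cdot w),\qquad V|_{t=0}=\xi(h(s)\wdot v).
\]
The equality of mixed derivatives reads $[V,W]=\partial_sV-\partial_tW$. At the origin, \eqref{E:Push} turns it into
\begin{equation}\label{E:CYBE}
[\xi(a),\xi(b)]=\xi\big(\xi'(a)b-\xi''(b)a\big)
\end{equation}
for $a=v$ and $b=w$. Both sides are obtained by pairing $a\otimes b$ with a smooth kernel, so \eqref{E:CYBE} holds for all currents.

Thus $\fa$ is a subalgebra. Taking $b$, and then $a$, in $\Ker\xi$ shows that $\Ker\xi$ is stable under $\eta'$ and $\eta''$ for $\eta\in\fa$. So our operations are well defined, $\act$ is an action, and \eqref{E:CYBE} becomes~\eqref{E:PostLie}. The latter forces $\{\,,\}$ to be skew-symmetric.

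Put $\zeta=\xi'-\xi''$. By Theorem~\ref{T:Brace}, $\zeta(v)$ is the velocity of $R_{x(t)}R_{x(0)}^{-1}$. Hence $\zeta$ commutes with push-forward by any diffeomorphism preserving~$\op$. Differentiating along the two actions of~$G$, one gets
\begin{equation}\label{E:Zeta}
\zeta(Va)=[V,\zeta(a)]\qquad\text{for }V=\eta',\ \eta'',
\end{equation}
first for $\eta\in\fv$, and then for $\eta\in\fa$ by continuity. Therefore $V(\zeta(a)b)=\zeta(Va)b+\zeta(a)(Vb)$. For $V=\eta''$ this says that $\act$ is an action by derivations, and for $V=\eta'-\eta''$ it is the Jacobi identity.

By~\eqref{E:Zeta}, the map $\eta\mapsto\eta'-\eta''$ is a Lie algebra morphism from $(\fa,\{\,,\})$ to $\Vect(X)$, and its kernel is central. For a group $H$ of diffeomorphisms, let $\Lie(H)$ be the closure of the vector space of velocities of isotopies in~$H$. The image of our morphism lies in $\Lie(\Inn(X))$. If $V$ is such a velocity and $\phi\in H$, then $\phi_*V-V$ is the velocity of an isotopy of commutators. Differentiating in~$\phi$ gives $[\Lie(H),\Lie(H)]\subseteq\Lie([H,H])$, and the last point follows.
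\end{proof}

We shall use a theorem of Makedonskyi and Petravchuk~\cite{MP}; see also~\cite{MR}. It says that in characteristic zero a solvable Lie algebra of formal vector fields in $n$ variables, of any dimension, has derived length at most~$2n$. Taking Taylor expansions at all points of~$X$, one obtains

\begin{lem}\label{L:Length}
A solvable subalgebra of $\fX$ has derived length at most~$2n$.
\end{lem}

For a finite set $F\subset X$, let $\fa_F^k$ be the image under $\xi$ of the currents which depend only on the $k$-jet of a form at~$F$. Put $\fa_F^{-1}=0$ and $\fa_F=\bigcup_k\fa_F^k$. The spaces $\fa_F^k$ are finite-dimensional, and
\begin{equation}\label{E:Jets}
\fa\act\fa_F^k\subseteq\fa_F^{k+1},\qquad \{\fa,\fa_F^k\}\subseteq\fa_F^{k+1}.
\end{equation}
So $\fa_F$ is stable under all three operations. Unless stated otherwise, we regard it as a Lie algebra for $[\,,]$.

\begin{pro}\label{PR:Codim}
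For every smooth birack and every finite~$F$, the Lie algebra $\fa_F$ has a solvable subalgebra of finite codimension.
\end{pro}

\begin{proof}
The elements of $\fa_F$ whose two components have zero $1$-jet at $F$ form a subalgebra $\fh$ of finite codimension. If $V$ has zero $1$-jet at a point, then the $k$-jet of $L_V\omega$ at this point depends only on the $(k-1)$-jet of~$\omega$, and vanishes for $k=0$. By~\eqref{E:CYBE}, the spaces $\fh_k=\fh\cap\fa_F^k$ therefore satisfy $[\fh_k,\fh_k]\subseteq\fh_{k-1}$. They are thus solvable subalgebras. Their derived lengths are bounded by Lemma~\ref{L:Length}, so their union $\fh$ is solvable.
\end{proof}

\section{Transitive affine modules}\label{S:Affine}

This section is purely algebraic. Its Lie algebras are real and may be infinite-dimensional. We first turn the subalgebra of Proposition~\ref{PR:Codim} into an ideal. The following lemma may well be known; our proof uses ranks over a field of fractions, in the spirit of \cite{MP,MR}.

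\begin{lem}\label{L:Radical}
If a Lie algebra $\fl$ has a solvable subalgebra of finite codimension, then it has a solvable ideal with finite-dimensional semisimple quotient.
\end{lem}

\begin{proof}
Choose a solvable subalgebra $\fh$ of minimal codimension~$m$. It contains every solvable ideal. After dividing by the largest ideal contained in~$\fh$, we may assume that $\fl$ has no non-zero solvable ideals, and we must show that $\fl$ is finite-dimensional. Suppose it is not. By the realization theorem of Guillemin--Sternberg and Blattner \cite{GS,Bl}, a Lie algebra with a subalgebra of codimension $m$ containing no non-zero ideal embeds into $\operatorname{Der}\R[[t_1,\dots,t_m]]$. Let $K$ be the field of fractions of this ring, and view $\fl$ inside $\bigoplus_iK\partial_i$.

Put $\fl_0=\fh$ and $\fl_{k+1}=\{a\in\fl_k\mid[a,\fl]\subseteq\fl_k\}$. These are solvable subalgebras of finite codimension, hence non-zero. For large $k$ their derived length has a constant value $d+1$. Then the $A_k=\fl_k^{(d)}$ are non-zero, abelian, and decreasing, and the Leibniz rule gives $[\fl,A_{k+1}]\subseteq A_k$. Fix a large $k$ for which the $K$-spans of $A_k$ and $A_{k+1}$ coincide. This common span $W$ satisfies $[\fl,W]\subseteq W$. Choose a $K$-basis $(e_i)$ of $W$ inside $A_{k+1}$, and put
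\[
Z=\{z\in W\mid [e_i,z]=0\text{ for all }i\}=\Big\{\sum\nolimits_jf_je_j\;\Big|\;e_i(f_j)=0\text{ for all }i,j\Big\}.
\]
This space is abelian and contains~$A_k$. For $a\in\fl$ and $z\in Z$ one has $[e_i,[a,z]]=[[e_i,a],z]=0$, because $[e_i,a]\in A_k$. So $Z\cap\fl$ is a non-zero abelian ideal, a contradiction.
\end{proof}

\begin{defn}
A \emph{transitive affine module} over $\fl$ is an $\fl$-module $M$ with a linear map $\pi\colon\fl\to M$ such that
\begin{enumerate}
\item $\pi$ is a cocycle: $\pi([a,b])=a\pi(b)-b\pi(a)$;
\item for every $m\in M$, the space $\fl m$ is finite-dimensional;
\item for every $m\in M$, the cocycle $\pi_m\colon a\mapsto\pi(a)+am$ is surjective.
\end{enumerate}
\end{defn}

If $N\subseteq M$ is a submodule, then $M/N$ is a transitive affine module over~$\fl$. Moreover, $\pi^{-1}(N)$ is a subalgebra, and $N$ is a transitive affine module over it. Indeed, if $m$ and $\pi_m(a)$ lie in~$N$, then so does $\pi(a)$.

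\begin{thm}\label{T:Affine}
Let $p\colon\fl\to\fs$ be a surjective morphism with solvable kernel onto a finite-dimensional semisimple Lie algebra. Then $p(\Ker\pi)=\fs$ for every transitive affine module $(M,\pi)$ over~$\fl$.
\end{thm}

In finite dimension this is the mechanism behind Auslander's theorem: a Levi subalgebra has a fixed point. Here a Levi subalgebra need not exist, and we use the following lemma instead.

\begin{lem}\label{L:Nil}
Every element $i$ of an abelian ideal $I$ of $\fl$ acts nilpotently on every transitive affine module~$M$.
\end{lem}

\begin{proof}
The cocycle identity gives $i\pi(j)=j\pi(i)$ for $j\in I$. Hence, for $a\in\fl$,
\[
i^2\pi(a)=ia\pi(i)+i\pi([i,a])=ia\pi(i)+[i,a]\pi(i).
\]
Since $\pi$ is onto and $\fl\pi(i)$ is finite-dimensional, $i^2$ has finite rank. So the kernels of the powers of $i$ stabilize at a subspace $N$ of finite codimension, and $i$ is invertible on $M/N$. The relation $i^ka=ai^k+k[i,a]i^{k-1}$ shows that $N$ is a submodule. In $M/N$, choose $m$ with $\pi_m(i)=0$. Then $i\pi_m(a)=\pi_m([i,a])$ for all~$a$, whence $i^2\pi_m(a)=0$ and $\pi_m=0$. As $\pi_m$ is onto, $M=N$.
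\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Affine}]
Put $\fr=\Ker p$. We use induction on an integer $d$ such that the ideal $J=\fr^{(d)}$ annihilates~$M$. The space $\pi(J)$ is a submodule, since $a\pi(j)=\pi([a,j])$ for $j\in J$. Its preimage $\Ker\pi+J$ has the same image in $\fs$ as $\Ker\pi$. Replacing $\fl$ with $\fl/J$ and $M$ with $M/\pi(J)$, we may therefore assume that $J=0$.

If $d=0$, then $\fl=\fs$ and $M$ is finite-dimensional. By Whitehead's lemma, some $\pi_m$ vanishes. So $M=0$, and we are done.

Let $d\geqslant1$, and consider the abelian ideal $I=\fr^{(d-1)}$. The elements of $M$ killed by all products of $k$ elements of $I$ form a submodule $M_k$, with $M_0=0$. These submodules exhaust~$M$. Indeed, the annihilator of $m\in M$ in $I$ has finite codimension, and a basis of a complement acts by commuting nilpotent operators (Lemma~\ref{L:Nil}). Hence the subalgebra $\fl_k=\pi^{-1}(M_k)$ maps onto $\fs$ for $k$ large. Now $M_k/M_{k-1}$ is a transitive affine module over $\fl_k$, whose cocycle has kernel $\fl_{k-1}$. It is annihilated by $(\fr\cap\fl_k)^{(d-1)}\subseteq I$. By the induction hypothesis, if $\fl_k$ maps onto~$\fs$, then so does $\fl_{k-1}$. Descending to $\fl_0=\Ker\pi$ completes the proof.
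\end{proof}

\section{Completeness}\label{S:Complete}

To apply Theorem~\ref{T:Affine} we need the surjectivity of all the cocycles~$\pi_m$. This is the property which fails in Example~\ref{EX:Local}. Informally, it concerns the element $\exp(m)$ of the group $(G,+)$. That element exists only as a limit of elements of~$G$, and surjectivity does not pass to limits. We show instead that a failure of surjectivity would persist under approximation.

Fix a finite set $F\subset X$ and a union $B$ of disjoint closed coordinate balls centred at its points. Let $\fv_B$ be spanned by the $\xi(v)$ for $v$ tangent at interior points of~$B$. For $j\geqslant1$, take the closed span of these tangent vectors in the dual of the Banach space of $1$-forms of class $C^j$ on~$B$. Let $E_j\subseteq\fa$ be its image under~$\xi$, with the quotient norm. Then $E_j$ is a Banach space in which $\fv_B$ is dense, and the inclusions $E_j\subseteq E_{j+1}\subseteq\fX$ are continuous. Approximating derivatives by finite differences, one sees that $\fa_F^{j-1}\subseteq E_j$. Since a Lie derivative costs one derivative, for $\eta\in\fa$ and $m\in E_j$ the elements $\eta\act m$ and $\{\eta,m\}$ lie in $E_{j+1}$, and
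\begin{equation}\label{E:Bound}
\|\eta\act m\|_{j+1}+\|\{\eta,m\}\|_{j+1}\leqslant C_j\,\|\eta\|_{C^{j+1}(B)}\,\|m\|_j .
\end{equation}

Fix $j\geqslant3$ and put $E=E_{j+1}$. The operators $\eta\mapsto\eta\act m$ and $\eta\mapsto\{\eta,m\}$ on $E$ have finite rank for $m\in\fv_B$. By~\eqref{E:Bound}, they are compact for all $m\in E_j$.

\begin{defn}
A \emph{control} is a piecewise continuous path $c\colon[0,L]\to E_j$. It determines operators $T(u)$ on $E$ by the linear differential equation
\begin{equation}\label{E:ODE}
\partial_u\,T(u)\eta=\eta\act c(u)+\{T(u)\eta,\,c(u)\},\qquad T(0)=\Id.
\end{equation}
We put $T_c=T(L)$, and call $c$ \emph{singular} if $T_c$ is not invertible.
\end{defn}

The operator $T_c-\Id$ is compact, so $T_c$ is Fredholm of index zero. The same equation extends $T_c$ to $E_{j+2}$, and $T_c-\Id$ maps $E_{j+2}$ into~$E$.

\begin{thm}\label{T:Complete}
A constant control is never singular.
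\end{thm}

The proof needs three lemmas. Call a control \emph{geometric} if it is a concatenation of paths $u\mapsto\xi(\dot x(u))$, where each $x$ is a smooth path in the interior of~$B$. The endpoints of consecutive paths $x$ need not match.

\begin{lem}\label{L:Geometric}
A geometric control is never singular.
\end{lem}

\begin{proof}
Define $g(u)\in G$ by $g(0)=1$, and by $g(u)=x(u)-x(u_0)+g(u_0)$ on a piece starting at~$u_0$. Let $h(s)$ be a smooth family with $h(0)=1$ and velocity~$\eta$, and let $\theta(u)$ be the velocity of $s\mapsto g(u)h(s)-g(u)$. Thus $\theta(0)=\eta$. We claim that
\begin{equation}\label{E:Theta}
\partial_u\theta=\eta\act c+\{\theta,c\}.
\end{equation}
Fix $u$, and put $v=\dot x(u)$, $k(r)=x(u+r)-x(u)$, and $l(s)=g(u)h(s)-g(u)$. From $g(u+r)=k(r)+g(u)$ and~\eqref{E:Brace} one gets
\[
g(u+r)h-g(u+r)=\big((h^{-1}\wdot k)-k\big)+(k+l-k).
\]
By Lemma~\ref{L:Velocity}, $\theta(u+r)$ is the sum of the velocities in $s$ of the two terms. The first term is trivial on both axes $r=0$ and $s=0$, so its mixed derivative can be computed in either order. Its velocity in $r$ is $\xi(h(s)^{-1}\wdot v)-\xi(v)$, whose derivative at $s=0$ is $\eta\act\xi(v)$ by~\eqref{E:Push}. The second term equals $k^{-1}\wdot(k\cdot l)$. Its velocity in $s$ is $\xi(k(r)^{-1}\wdot(k(r)\cdot a))$ for a current $a$ with $\xi(a)=\theta(u)$, and the derivative of this at $r=0$ is $-\{\xi(v),\theta(u)\}$. This proves~\eqref{E:Theta}.

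Now let $y(s)$ be a path in the interior of $B$ with $\dot y(0)=w$, and choose
\[
h(s)=g(L)^{-1}\big(y(s)-y(0)+g(L)\big).
\]
Then $\theta(L)=\xi(w)\in E$. By~\eqref{E:Bound}, the right-hand side of~\eqref{E:Theta} is a piecewise continuous path in~$E$. So $\eta\in E$, and $\theta$ is a solution of~\eqref{E:ODE} in~$E$. Hence $T_c\eta=\xi(w)$. The Fredholm operator $T_c$ has dense image and index zero, so it is invertible.
\end{proof}

We next vary the control. A $C^1$ \emph{family} of controls has fixed break points and is of class $C^1$ for the supremum norm. The \emph{variation} of such a family $c_t$ is the element $\beta(L)\in E$, where
\begin{equation}\label{E:Variation}
\partial_u\beta=\partial_tc_t+\{\beta,c_t\},\qquad\beta(0)=0.
\end{equation}

\begin{lem}\label{L:Variation}
Let $c_t$ be a $C^1$ family of controls, and $T=T_{c_t}$. If for some $t$ the variation equals $T\alpha$ with $\alpha\in E$, then for this $t$ and all $z\in E$,
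\[
(\partial_tT)z=T[z,\alpha]+\alpha\act Tz.
\]
\end{lem}

\begin{proof}
We work in the semidirect product $(\fa,\{\,,\})\rtimes(\fa,[\,,])$ defined by~$\act$, and view $c$ and $\beta$ in its first factor. Put $\iota_u(z)=(T(u)z,z)$. Equation~\eqref{E:ODE} reads $\partial_u\iota(z)=[\iota(z),c]$. Consider
\[
D_1=\iota([z,\alpha])-[\iota(z),\iota(\alpha)],\qquad D_2=\partial_t\iota(z)-[\iota(z),\beta].
\]
These are paths in the subspace $E_{j+2}$ of the first factor. They vanish at $u=0$, the first one by~\eqref{E:PostLie}. By the Jacobi identity and~\eqref{E:Variation}, both satisfy $\partial_uD=\{D,c\}$. So they vanish identically. At $u=L$ one has $\beta=\iota(\alpha)-(0,\alpha)$, whence
\[
\partial_t\iota(z)=\iota([z,\alpha])-[\iota(z),(0,\alpha)].
\]
The first component of this equality is the desired formula.
\end{proof}

Say that paths $c_N$, possibly depending on parameters, \emph{converge on average} to $c$ if they are uniformly bounded and if $\int_0^u(c_N-c)$ tends to $0$ in norm, uniformly in $u$ and in the parameters. Recall the averaging principle for linear equations $\partial_uy=Ay+f$ in a Banach space: if $A_N\to A$ and $f_N\to f$ on average, then solutions with a common initial value converge uniformly. To see it, write
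\[
y_N-y=\int A_N(y_N-y)+\int(A_N-A)y+\int(f_N-f),
\]
integrate the middle term by parts, and apply Gronwall's inequality.

For a control $c$ and $s\in E_j$, let $c^s$ denote $c$ followed by the constant path $s$ during a unit of time.

\begin{lem}\label{L:Persist}
Let $c$ be a singular control. There is a finite-dimensional subspace $S\subseteq\fv_B$ with the following property. Let $c_N^s$ be $C^1$ families of controls, indexed by $s$ in the unit ball of~$S$, which converge on average to $c^s$ together with their derivatives in~$s$. Then $c_N^s$ is singular for some $N$ and~$s$.
\end{lem}

\begin{proof}
The space $K=\Ker T_c$ is non-zero and finite-dimensional. Choose a continuous projection $\kappa\colon\fX\to K$. As $\fv_B$ is dense in~$E$, it contains a complement $S$ to the image of~$T_c$.

Consider the controls $(1-t)c^s+tc_N^s$, $t\in[0,1]$, and their operators $T=T(t,s)$. Along a curve $s(t)$ their variation has the form $\beta_0(t,s)+\beta_1(t,s)\dot s$, with $\beta_0\in E$ and $\beta_1\colon S\to E$ continuous in $(t,s)$. Let $N\to\infty$. By the averaging principle, uniformly in $(t,s)$, the term $\beta_0$ tends to~$0$, while $T$ and $\beta_1$ tend to the corresponding operators for the family~$c^s$. For $s=0$ the latter are $T_c$ and the inclusion $S\to E$. Hence there is $\varepsilon>0$ such that, for $\|s\|\leqslant\varepsilon$ and large~$N$, the two operators
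\[
\Phi(\eta,w)=(T\eta-\beta_1w,\;\kappa\eta),\qquad\Psi(\eta,w)=(T\eta+w,\;\kappa\eta)
\]
from $E\oplus S$ to $E\oplus K$ are invertible, with uniformly bounded inverses.

The second component of $(\alpha,\dot s)=\Phi^{-1}(\beta_0,0)$ is a differential equation for $s$ in a finite-dimensional space. For large $N$ its right-hand side has norm less than~$\varepsilon$. By Peano's theorem it has a solution on $[0,1]$ with $s(0)=0$. Along this solution the variation equals $T\alpha$, with $\alpha$ continuous in~$t$, so Lemma~\ref{L:Variation} applies.

Define linear maps $Z(t)\colon K\to E$ and $W(t)\colon K\to S$ by $(Ze,We)=\Psi^{-1}(0,e)$. They are of class~$C^1$, and $W(0)=0$. Differentiating the relations $TZe+We=0$ and $\kappa Ze=e$ gives
\[
Ty+\dot We=\alpha\act We,\qquad\kappa y=\kappa[Ze,\alpha],\qquad\text{where } y=\dot Ze+[Ze,\alpha].
\]
A priori $y\in E_{j+2}$. But $Ty$ and $Ty-y$ lie in~$E$, so $y\in E$. Applying $\Psi^{-1}$ and projecting to~$S$, we obtain
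\[
\dot We=\operatorname{pr}_S\Psi^{-1}(\alpha\act We,\,0)+W\kappa[Ze,\alpha].
\]
Thus $\|\dot W\|\leqslant C\|W\|$, and $W$ vanishes identically. At $t=1$ this gives $TZ=0$ and $\kappa Z=\Id_K$. So $c_N^{s(1)}$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Complete}]
Suppose that a constant control is singular. Approximate its value by elements of~$\fv_B$. Lemma~\ref{L:Persist} then gives a singular control $c$ which is piecewise constant with values in~$\fv_B$.

Apply the lemma again, now to~$c$. Each piece of $c^s$ has the form $\sum_{i=1}^J\mu_i\xi(v_i)$, with fixed tangent vectors $v_i$ and with coefficients $\mu_i$ which are affine functions of~$s$. We approximate it as in the Lie--Trotter formula. Choose smooth curves $\gamma_i\colon\R\to\operatorname{int}B$ with $\dot\gamma_i(0)=v_i$. Cut the piece into $N$ blocks of $J$ intervals, all of equal length. On the $i$th interval of a block, starting at~$u_0$, use the path $x(u)=\gamma_i(J\mu_i(u-u_0))$. There
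\[
\xi(\dot x(u))=J\mu_i\,\xi(v_i)+O(1/N)
\]
in $E_j$, and the same estimate holds after differentiation in~$\mu_i$. The resulting geometric controls converge on average to~$c^s$, together with their derivatives in~$s$. So one of them is singular, contradicting Lemma~\ref{L:Geometric}.
\end{proof}

Consider the derived series of $\fa_F$ for the second bracket: $\fn_0=\fa_F$, $\fn_{i+1}=\{\fn_i,\fn_i\}$. Its terms are stable under the derivations $\eta\act-$ for $\eta\in\fa_F$. By~\eqref{E:PostLie} they are also subalgebras for $[\,,]$.

\begin{cor}\label{C:Layers}
The space $\fn_i/\fn_{i+1}$, with the action $\act$ and the projection $\pi\colon\fn_i\to\fn_i/\fn_{i+1}$, is a transitive affine module over $(\fn_i,[\,,])$.
\end{cor}

\begin{proof}
The first two axioms follow from \eqref{E:PostLie} and~\eqref{E:Jets}. For the third, take $m\in\fn_i$, and the constant control $m$ on $[0,1]$. The subspace $U=\fn_i\act m+\{\fn_i,m\}$ of $\fn_i$ is finite-dimensional. For $\eta\in\fn_i$ the solution of~\eqref{E:ODE} stays in $\eta+U$, and does not depend on the choice of a large~$j$. We obtain an endomorphism $T$ of $\fn_i$ such that $T-\Id$ has finite rank. It is injective by Theorem~\ref{T:Complete}, hence bijective. Finally, \eqref{E:ODE} gives $T\eta\equiv\eta+\eta\act m$ modulo $\fn_{i+1}$. So $\pi_m=\pi T$ is onto.
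\end{proof}

\section{Solvability of structure groups}\label{S:Groups}

We now return from Lie algebras to groups. Let $\fk\subseteq\fX$ be a closed $P$-invariant subspace. Denote by $P(\fk)$ the set of endpoints $\phi_1$ of the isotopies in $P$ such that $\delta\phi_t\in\fk$ for all~$t$. The rule $\delta(\phi\psi)=\delta\phi+\phi_*\delta\psi$ shows that it is a normal subgroup of~$P$.

\begin{lem}\label{L:Integrate}
\begin{enumerate}
\item Let $\fk_1\subseteq\fk$ be closed $P$-invariant subspaces, and let $Q$ be the kernel of the action of $P$ on $\fk/\fk_1$. Then $[Q,P(\fk)]\subseteq P(\fk_1)$.
\item If $\fk$ is moreover a solvable subalgebra, then $P(\fk)$ is solvable, of derived length at most~$2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\psi\in Q$ and an isotopy $\phi_t$ with $\delta\phi_t\in\fk$. The isotopy $\chi_t=\psi\phi_t\psi^{-1}\phi_t^{-1}$ lies in~$Q$, so $\delta\chi_t=\psi_*\delta\phi_t-(\chi_t)_*\delta\phi_t$ belongs to~$\fk_1$. This is the first point.

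For the second, let $\fk_1$ be the closure of $[\fk,\fk]$. For $V\in\fk$ and $\phi_t$ as above, the derivative $\partial_t(\phi_t)_*V=-[\delta\phi_t,(\phi_t)_*V]$ lies in~$\fk_1$. Hence $P(\fk)\subseteq Q$, and $[P(\fk),P(\fk)]\subseteq P(\fk_1)$. By Lemma~\ref{L:Length}, after $2n$ such steps one reaches $P(0)=1$.
\end{proof}

By Lemma~\ref{L:Velocity}, $\fv$ is the space of all velocities of smooth families. So $\fv$ and $\fg$ are $P$-invariant. Put $P^0=P(\fg)$. If $x(t)$ is a smooth path in~$X$, then the logarithmic derivatives of $x(t)x(0)^{-1}$ lie in~$\fv$. Thus $P^0$ contains the image of $xy^{-1}$ whenever $x$ and $y$ lie in the same component.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $F$ be a finite subset of~$X$. By Proposition~\ref{PR:Codim} and Lemma~\ref{L:Radical}, there is a surjection $p\colon\fa_F\to\fs$ with solvable kernel onto a finite-dimensional semisimple Lie algebra. Corollary~\ref{C:Layers} and Theorem~\ref{T:Affine} give $p(\fn_i)=\fs$ for all~$i$, by induction. But $\fn_i=0$ for large~$i$ by Proposition~\ref{PR:PostLie}, since the rack is solvable. So $\fs=0$, and $\fa_F$ is solvable.

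By Lemma~\ref{L:Length}, the directed union of the $\fa_F$ is solvable. So is its closure~$\fg$. By Lemma~\ref{L:Integrate}, $P^0$ has derived length at most~$2n$.

The kernel of $G_X\to G_{\pi_0X}$ is normally generated by the $xy^{-1}$ with $x,y$ in the same component. It therefore maps to~$P^0$, with abelian kernel. This gives the bound $2n+1$. If $X$ is connected, then $G_{\pi_0X}=\Z$. If $\pi_0X$ is a finite involutive birack, then $G_{\pi_0X}$ is solvable by~\cite{ESS}.
\end{proof}

A conjugacy class of a simple Lie group is a smooth rack, so some assumption is needed in Theorem~\ref{T:Main}. In the analytic case, finite-dimensional Lie groups are the only obstruction to solvability.

\begin{thm}\label{T:Analytic}
Let $X$ be a connected analytic birack. There are a finite-dimensional semisimple Lie algebra $\fs$ and a morphism $G_X\to\Aut(\fs)$ whose kernel is solvable and whose image contains the identity component.
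\end{thm}

\begin{proof}
Take $F=\{x\}$. If a continuous functional $\ell$ on $\fX$ vanishes on~$\fa_F$, then the analytic form $\ell\circ\xi$ has zero Taylor series at~$x$, so $\ell$ vanishes on~$\fv$. Hence $\fa_F$ is dense in~$\fg$. Let $\fr$ be the closure of the solvable ideal of $\fa_F$ given by Proposition~\ref{PR:Codim} and Lemma~\ref{L:Radical}. It is a solvable ideal of~$\fg$. The image of $\fa_F$ in $\fs=\fg/\fr$ is dense, finite-dimensional, and semisimple, so it is all of~$\fs$. Thus $\fr$ is the largest solvable ideal of~$\fg$, and is $P$-invariant.

Let $Q$ be the kernel of the resulting morphism $P\to\Aut(\fs)$. As $P/P^0$ is cyclic, $[Q,Q]\subseteq Q\cap P^0$. By Lemma~\ref{L:Integrate}, the second derived subgroup of $Q$ lies in the solvable group $P(\fr)$. So $Q$ and its preimage in $G_X$ are solvable. Finally, $\fv$ maps onto~$\fs$. A product of smooth families whose velocities span $\fs$ then covers a neighbourhood of the identity in $\Aut(\fs)$.
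\end{proof}

\section{Applications to indecomposable cycle sets}\label{S:Indec}

For a cycle set the two actions coincide. We therefore regard $P$ as the group generated by the left translations $\lambda_x\colon y\mapsto x\cdot y$, and $\fg$ as a subalgebra of $\Vect(X)$. Recall that $X$ is \emph{indecomposable} if $P$ is transitive, \emph{primitive} if $P$ is transitive and preserves no non-trivial partition, and \emph{square-free} if $x\cdot x=x$ for all~$x$.

\begin{thm}\label{T:Indec}
Let $X$ be an indecomposable smooth cycle set of dimension $n>0$, with finitely many components. Then
\begin{enumerate}
\item every component has a solvable fundamental group, and its universal cover is diffeomorphic to~$\R^n$;
\item $X$ is not square-free;
\item $X$ is not primitive.
\end{enumerate}
\end{thm}

For instance, all smooth cycle sets on a sphere of dimension at least~$2$, on a complex projective space of positive dimension, or on a closed orientable surface of genus at least~$2$ are decomposable.

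Call a group of diffeomorphisms \emph{connected} if each of its elements is the endpoint of an isotopy inside the group. The group $P^0$ is connected, and so is the commutator subgroup of a connected group. By Stefan's theorem~\cite{St}, the orbits of a connected group are the leaves of a singular foliation, whose tangent spaces are spanned by the velocities of isotopies in the group.

\begin{lem}\label{L:Form}
Let $H$ be a connected solvable group acting transitively on a manifold $O$ of positive dimension. Let $N$ be the last transitive term of its derived series, and $N'=[N,N]$. There is a closed $1$-form $\omega$ on~$O$, with values in a non-zero vector space~$W$, such that
\begin{enumerate}
\item at each point, $\omega$ is onto and its kernel is the tangent space of the $N'$-orbit;
\item every diffeomorphism $g$ normalizing $H$ satisfies $g^*\omega=A_g\omega$ for some $A_g\in GL(W)$, and $A_g=\Id$ if $g$ lies in $N$ or centralizes~$H$.
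\end{enumerate}
\end{lem}

\begin{proof}
The $N'$-orbits are permuted transitively by~$N$, so they form a regular foliation, of positive codimension. Let $W$ be the space of $N$-invariant sections of its normal bundle. If $V$ is the velocity of an isotopy in $N$ and $g\in N$, then $g_*V-V$ is the velocity of an isotopy in~$N'$. So $V$ defines an element of~$W$. Hence evaluation identifies $W$ with every normal space, and the inverse maps define~$\omega$. Both properties follow from this construction. For $V$ as above, $\omega(V)$ is constant and $L_V\omega=0$, so $d\omega(V,-)=0$. These $V$ span all tangent spaces, so $\omega$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Indec}]
The group $P$ is solvable by Theorem~\ref{T:Main}, and $P/P^0$ is finitely generated. So $P^0$ has countably many orbits, all of the same dimension. They are therefore open, and are the components of~$X$.

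(1) We first show, by induction on the dimension, that if $O$ is simply connected and $H$ is as in Lemma~\ref{L:Form}, then $O$ is diffeomorphic to a Euclidean space and the centralizer $C$ of $H$ in $\operatorname{Diff}(O)$ is solvable. Both conclusions are trivial for a point. Write $\omega=df$. The submersion $f\colon O\to W$ is equivariant for an action of $N$ on $W$ by translations. A product of isotopies whose velocities give a basis of $W$ is a smooth local section of $N\to W$. So $f$ is a locally trivial fibration onto~$W$, and $O\cong W\times O'$. The fibre $O'$ is connected and simply connected, and is an $N'$-orbit, so the induction hypothesis applies to it. The group $C$ acts freely on~$O$, and by translations on~$W$. The kernel of the latter action embeds into the centralizer of $N'$ in $\operatorname{Diff}(O')$. This completes the induction.

Now let $O$ be the universal cover of a component of~$X$. The endpoints of the lifts of isotopies in $P^0$ form a connected transitive group $H$ which commutes with the deck transformations. It is a central extension of a quotient of~$P^0$, hence solvable. The first point follows.

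(2) Suppose that $X$ is square-free. The finite cycle set $\pi_0X$ is then square-free and indecomposable, so it is a point by~\cite{Rump}. Thus $X$ is connected, and we apply Lemma~\ref{L:Form} to $H=P^0$.

Write the differential of the operation $\cdot$ at $(x,x)$ as $(u,v)\mapsto D_1u+D_2v$. Square-freeness gives $D_1+D_2=\Id$, and~\eqref{E:Cycle} gives $D_1^2+D_2D_1=D_1D_2$. So $D_1^2=0$, and the differential $D_2$ of $\lambda_x$ at its fixed point $x$ is unipotent. So is its quotient $A_{\lambda_x}$. A solvable linear group generated by unipotent elements has connected Zariski closure, and is thus unipotent by the Lie--Kolchin theorem. Hence some non-zero $\ell\in W^*$ is fixed by all the $A_g$, $g\in P$. The closed form $\ell\circ\omega$ is $P$-invariant and nowhere zero. It has a non-constant primitive $f\colon X\to\R/\Lambda$, where $\Lambda$ is its countable group of periods. The difference $f(x\cdot y)-f(y)$ does not depend on~$y$, and it vanishes for $y=x$. So $f$ is $P$-invariant, which contradicts transitivity.

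(3) Suppose that $X$ is primitive. It is then connected, and we again apply Lemma~\ref{L:Form} to~$P^0$. The intransitive normal subgroup $N'$ of $P$ is trivial. So $W$ consists of commuting vector fields, which are complete because they are invariant under a transitive group. Thus $X=W/\Lambda$ for a discrete subgroup~$\Lambda$, the group $N$ consists of all translations, and $P$ acts by affine maps. The cosets of the $2$-torsion subgroup form an invariant partition, so $\Lambda=0$. For the same reason the linear parts $A_x=A_{\lambda_x}$ preserve no proper non-zero subspace of~$W$.

Now $\fg$ consists of affine vector fields. It is finite-dimensional, so $\fg=\fv=\fa_F$ for some~$F$. It contains the constant fields~$W$, since $N\subseteq P^0$ lies in the connected Lie group generated by~$\fg$. The bracket $\{\,,\}$ is zero, so by Corollary~\ref{C:Layers} and Lemma~\ref{L:Nil} the abelian ideal $W$ acts on $\fg$, through~$\act$, by commuting nilpotent operators. Hence some non-zero $\ell\in\fg^*$ vanishes on $W\act\fg$. This means that the $1$-form $\ell\circ\xi$ is translation invariant. So the translation invariant forms of type $\ell\circ\xi$ constitute a non-zero subspace $U\subseteq W^*$.

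Let $a$ be a finite sum of tangent vectors, and $\eta=\xi(a)$. Let $h(s)$ be the corresponding sum of families $x_i(s)-x_i(0)$. Take the right logarithmic derivative at $s=0$ of the identity
\[
(x\cdot h)\,x=(h\cdot x)\,h=\big(x\cdot((h\cdot x)-x)\big)\,x\,h,
\]
which follows from~\eqref{E:Brace}. One obtains
\begin{equation}\label{E:Conj}
\xi\big((\lambda_x)_*a\big)=\xi\big((\lambda_x)_*(\eta(x))\big)+(\lambda_x)_*\eta .
\end{equation}
The right-hand side depends only on~$\eta$. So the space of forms $\ell\circ\xi$ is stable under $\lambda_x^*$, and so is~$U$. By irreducibility $U=W^*$. In other words, there is a linear map $\rho\colon\fg\to W$ with $\rho(\xi(v))=v$ for every tangent vector~$v$. Apply $\rho$ to~\eqref{E:Conj}, taking for $\eta$ a constant field~$w$. This gives $A_x\rho(w)=A_xw+\rho(A_xw)$, that is,
\[
\rho|_W-A_x^{-1}\rho|_WA_x=\Id_W.
\]
Taking traces, we get $n=0$, a contradiction.
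\end{proof}

We finish by showing that smoothness cannot be weakened to Lipschitz continuity.

\begin{example}\label{EX:PL}
On $X=\R$, put
\[
x\cdot y=\max(y,\;2y-x).
\]
For $x\leqslant y$ one has $y\cdot x=x$ and $\lambda_x\lambda_y\lambda_x^{-1}=\lambda_{x\cdot y}$, which gives~\eqref{E:Cycle}. This is a continuous analogue of the defining relations of Thompson's group~$F$, whose link with the YBE was observed by Chouraqui~\cite{Ch}. Our cycle set is square-free, and its translations are piecewise linear homeomorphisms. The group $P$ is transitive on~$\R$, and the $\lambda_x$ with $x\geqslant y$ fix $y$ and act transitively on $(y,\infty)$. So $X$ is indecomposable and primitive.

Moreover, $P$ is not solvable. For $g\neq1$ in~$P$, let $(-\infty,m(g)]$ be the largest half-line which $g$ fixes pointwise. Then $g$ moves all the points slightly to the right of $m(g)$. One of them equals $m(g')$ for a conjugate $g'$ of~$g$, and $g'$ does not commute with~$g$. So $P$ has no non-trivial abelian normal subgroup.
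\end{example}

The cycle sets of \cite{Rump,LV} are allowed to have a non-bijective squaring map, as happens for $x\cdot y=y/(1+x)$ on $\R_{>0}$. Our argument uses right non-degeneracy in Lemma~\ref{L:Families}, and through it in Lemma~\ref{L:Geometric}, so it does not cover them.

\begin{que}
Let a connected manifold carry a smooth operation satisfying~\eqref{E:Cycle}, whose left translations are diffeomorphisms. Do these translations generate a solvable group?
\end{que}

\begin{thebibliography}{99}

\bibitem{Au} L. Auslander, \emph{Simply transitive groups of affine motions}, Amer. J. Math. 99 (1977), 809--826.

\bibitem{Bl} R. J. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969), 457--474.

\bibitem{By} N. P. Byott, \emph{Solubility criteria for Hopf--Galois structures}, New York J. Math. 21 (2015), 883--903.

\bibitem{CJO} F. Ced\'o, E. Jespers, and J. Okni\'nski, \emph{Primitive set-theoretic solutions of the Yang--Baxter equation}, Commun. Contemp. Math. 24 (2022), 2150105.

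\bibitem{CO} F. Ced\'o and J. Okni\'nski, \emph{Constructing finite simple solutions of the Yang--Baxter equation}, Adv. Math. 391 (2021), 107968.

\bibitem{Ch} F. Chouraqui, \emph{The Yang--Baxter equation and Thompson's group $F$}, arXiv:2105.12445.

\bibitem{Da} M. Damele, \emph{Determinant characters and multiplicative solubility of finite skew braces}, arXiv:2610.28420.

\bibitem{DL1} M. Damele and A. Loi, \emph{Structural and rigidity properties of Lie skew braces}, J. Algebra 695 (2026), 356--383.

\bibitem{DL2} M. Damele and A. Loi, \emph{Solvability and rigidity for topological skew braces}, arXiv:2605.07609.

\bibitem{Dr} V. G. Drinfel$'$d, \emph{On some unsolved problems in quantum group theory}, in: Quantum groups, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{EG} P. Etingof and M. Gra\~na, \emph{Quantization of non-unitary geometric classical $r$-matrices}, arXiv:math/0212183.

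\bibitem{ESS} P. Etingof, T. Schedler, and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. 100 (1999), 169--209.

\bibitem{ES} P. Etingof and A. Soloviev, \emph{Quantization of geometric classical $r$-matrices}, Math. Res. Lett. 6 (1999), 223--228.

\bibitem{GV} L. Guarnieri and L. Vendramin, \emph{Skew braces and the Yang--Baxter equation}, Math. Comp. 86 (2017), 2519--2534.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964), 16--47.

\bibitem{LV} V. Lebed and L. Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. 304 (2017), 1219--1261.

\bibitem{LYZ} J.-H. Lu, M. Yan, and Y.-C. Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. 104 (2000), 1--18.

\bibitem{MP} Ie. O. Makedonskyi and A. P. Petravchuk, \emph{On nilpotent and solvable Lie algebras of derivations}, J. Algebra 401 (2014), 245--257.

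\bibitem{MR} M. Martelo and J. Rib\'on, \emph{Derived length of solvable groups of local diffeomorphisms}, Math. Ann. 358 (2014), 701--728.

\bibitem{Rump} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. 193 (2005), 40--55.

\bibitem{Sol} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. 7 (2000), 577--596.

\bibitem{St} P. Stefan, \emph{Accessible sets, orbits, and foliations with singularities}, Proc. London Math. Soc. (3) 29 (1974), 699--713.

\bibitem{Ve} A. P. Veselov, \emph{Yang--Baxter maps and integrable dynamics}, Phys. Lett. A 314 (2003), 214--221.

\end{thebibliography}

\end{document}
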